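\documentclass{amsart}

\title      [A Frobenius-Solomon theorem for fusion categories]
            {A Frobenius-Solomon theorem \\ for fusion categories and 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Trace}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\RT}{RT}
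\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\newenvironment{enumalph}
{\begin{enumerate}\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}}
  {\end{enumerate}}

\begin{document}

\begin{abstract}
  We prove a divisibility theorem of Frobenius-Solomon type for the Turaev-Viro invariants of all closed 3-manifolds and all spherical fusion categories. The case of lens spaces concerns Frobenius-Schur indicators. The main tool is a family of Frobenius lifts, one for each prime, acting on powers of the twist of the Drinfeld center.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Frobenius proved that the number of solutions of $g^m = 1$ in a finite group $G$ is a multiple of $\gcd(m, |G|)$. Solomon \cite{Sol} proved that $|G|$ divides the number of solutions of a system with fewer equations than unknowns. Both are cases of one statement: if a finitely generated group $\pi$ maps onto $\ZZ/m$, then $\gcd(m, |G|)$ divides $|\Hom(\pi, G)|$, see \cite{GRV} and \cite{BKV}.

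A spherical fusion category $\cC$ has an analogue of $|\Hom(\pi_1 M, G)|$ for each closed connected oriented 3-manifold $M$. It is the Turaev-Viro invariant multiplied by $\dim(\cC)$, and we denote it by $\tau_\cC(M)$. If $\cC = \Rep(H)$ for a semisimple Hopf algebra $H$, it is Kuperberg's invariant \cite{BW}. For the lens space $L(m, 1)$ it is the weighted sum of Frobenius-Schur indicators
\begin{equation*}
  \nu_m(\cC) = \sum_{V \in \Irr(\cC)} \nu_m(V) \dim(V).
\end{equation*}
Shimizu \cite{S10, S11} asked whether $m$ divides $\nu_m(\cC)$ when $m$ divides $\dim(\cC)$. He conjectured this for Hopf algebras, and showed that it fails for some quasi-Hopf algebras and some Tambara-Yamagami categories. It is therefore natural to ask what remains of the theorems of Frobenius and Solomon for an arbitrary fusion category.

We show that they survive with $m$ replaced by its square root, up to an explicit correction. In its simplest form our result reads as follows. Suppose that the dimensions of objects of $\cC$ lie in a field generated by square roots of rational numbers, as they do for quasi-Hopf algebras and Tambara-Yamagami categories. Then, for odd $n$,
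\begin{equation}
  \label{eq:intro}
  H_1(M) \text{ maps onto } \ZZ/n^2
  \quad \Longrightarrow \quad
  \tau_\cC(M) \in (n, \dim(\cC)),
\end{equation}
the ideal being taken in the ring of algebraic integers. The square cannot be removed. Theorem~\ref{thm:main} covers every $\cC$ and every $n$, with a correction at the prime $2$ and at the primes where the dimensions are wildly ramified. We do not settle Shimizu's conjecture, which predicts that no square is needed for Hopf algebras.

Earlier work is of three kinds. For $m$ prime to the order of the twist, $\nu_m(\cC)$ is controlled by Galois symmetry \cite{NSW}. For quantum groups of rank one, the invariants of 3-manifolds are algebraic integers, see \cite{Le} and the references there. For $SO(3)$ at a root of unity of prime order $p$, their divisibility in terms of $H_1(M; \ZZ/p)$ was studied by Cochran and Melvin \cite{CM} and by Gilmer \cite{G04, G07}.

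The plan of the paper is the following. Section~\ref{sec:preliminaries} collects facts on the Drinfeld center. In Section~\ref{sec:lifts}, we regard its twist as an element $\Theta$ of the complexified Grothendieck ring and show that $\Theta \mapsto \Theta^{p^2}$ defines a lift of the Frobenius map (Theorem~\ref{thm:lift}). This is a substitute for Galois symmetry at the primes dividing the order of the twist.

In Section~\ref{sec:indicators}, we use these lifts to bound the denominators of powers of $\Theta$. This gives the divisibility of indicators (Theorem~\ref{thm:indicators}).

To pass from lens spaces to other manifolds we need mapping classes to act with integral eigenvalues. For weakly group-theoretical categories this follows from \cite{LR}. We prove it in general in Section~\ref{sec:integrality}, which is independent of Sections~\ref{sec:lifts} and~\ref{sec:indicators}. The main theorem is proved in Section~\ref{sec:manifolds}, and Section~\ref{sec:examples} contains examples.

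\section{Preliminaries}
\label{sec:preliminaries}

We work over $\CC$ and fix a spherical fusion category $\cC$. We write $d_V$ for the pivotal dimension of $V$, $D = \dim(\cC)$, and $\mu_n$ for the group of $n$-th roots of unity. Pivotal dimensions are cyclotomic integers \cite{ENO}. Let $f$ be the least positive integer such that every $d_V$ lies in $\QQ(\mu_f)$.

\subsection{The Drinfeld center}

The center $\cZ$ of $\cC$ is a modular category of dimension $D^2$ whose Gauss sums are equal to $D$ \cite{Mu}. Let $K$ be its Grothendieck ring and $K_\CC = K \otimes \CC$. The {\em coefficients} of $x \in K_\CC$ are taken in the basis $\Irr(\cZ)$.

Let $T = \diag(\theta_X)$ be the matrix of twists, and let $S_{XY}$ be the trace of the double braiding of $X^*$ and $Y$. Then $S$ is symmetric and $(S^{-1})_{XY} = D^{-2} S_{XY^*}$. The characters of $K$ are the maps $X \mapsto S_{XY}/d_Y$, and they take algebraic integer values. Through them we identify $K_\CC$ with the algebra of functions on $\Irr(\cZ)$, and we write $x(Y)$ for the {\em value} of $x$ at $Y$. Multiplication by $x$ is the operator $S^{-1} \Delta_x S$, where $\Delta_x = \diag(x(Y))$.

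\begin{definition}
  $\Theta \in K_\CC$ is the element with values $\Theta(Y) = \theta_Y$.
\end{definition}

\subsection{Galois symmetry}

There is a representation $\rho$ of $SL_2(\ZZ)$ on $K_\CC$ sending $\left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$ to $s = S/D$ and $\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$ to $T$. Let $N$ be a common multiple of $f$ and of the order of $T$. For $u \in (\ZZ/N)^\times$ let $\sigma_u$ be the automorphism $\zeta \mapsto \zeta^u$ of $\QQ(\mu_N)$. It always acts on coefficients.

By \cite{NS} and \cite[Theorem~II]{DLN}, $\rho$ factors through $SL_2(\ZZ/N)$, it is defined over $\QQ(\mu_N)$, and
\begin{equation*}
  G_u := \sigma_u(s) s^{-1} = \rho(\diag(u, u^{-1}))
\end{equation*}
is a signed permutation matrix. Since $\Theta = s^{-1} T s \one$ and $G_u^{-1} T^u G_u = T^{1/u}$, we get
\begin{equation}
  \label{eq:galois}
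  \sigma_u(\Theta) = \Theta^{1/u}.
\end{equation}

As $T \one = \one$, the vector $\rho(g)\one$ depends only on the first column $(a, c)$ of $g \in SL_2(\ZZ/N)$. We denote it by $e(a, c)$. Multiplication by $\Theta$ is $\rho\left(\begin{smallmatrix} 1 & 0 \\ -1 & 1 \end{smallmatrix}\right)$, so
\begin{equation}
  \label{eq:moves}
  \Theta^n = e(1, -n), \quad T^k e(a, c) = e(a + kc, c), \quad \Theta^k e(a, c) = e(a, c - ka).
\end{equation}
If $u \equiv 1 \pmod f$, then $\sigma_u$ fixes the row $(d_Y/D)_Y$ of $s$, and hence $G_u \one = \one$. Thus
\begin{equation}
  \label{eq:scaling}
  e(ua, uc) = e(a, c) \quad (u \in (\ZZ/N)^\times, \ u \equiv 1 \bmod f).
\end{equation}

\subsection{Generalized indicators}

Let $Y \in \Irr(\cZ)$, $V \in \cC$ and $m \ge 1$. Ng and Schauenburg \cite[Sections~2 and~5]{NS} define a rotation operator $E = E^{(m)}_{Y,V}$ on $\Hom_\cC(Y, V^{\otimes m})$ and prove that
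\begin{equation}
  \label{eq:NS}
  E^m = \theta_Y^{-1}, \qquad
  \Trace(E) = \frac{1}{D} \sum_{W \in \Irr(\cZ)} \theta_W^m \, S_{YW} \dim \Hom_\cC(W, V).
\end{equation}
The trace is an algebraic integer, and it is $\nu_m(V)$ when $Y = \one$.

\begin{lemma}
  \label{lem:base}
  The coefficients of $D \Theta^m$ are algebraic integers. The coefficient of $\one$ is $\nu_m(\cC)$.
\end{lemma}
\begin{proof}
  The coefficient of $Y^*$ in $D S^{-1} T^m S \one$ is $D^{-1} \sum_W \theta_W^m S_{YW} d_W$. By \eqref{eq:NS} this equals $\sum_{V \in \Irr(\cC)} d_V \Trace(E^{(m)}_{Y,V})$.
\end{proof}

\section{Frobenius lifts}
\label{sec:lifts}

Fix a prime $p$ and an isomorphism $\CC \cong \overline{\QQ}_p$. Let $v$ be the resulting valuation, with $v(p) = 1$. For $x \in K_\CC$ let $v(x)$ be the least valuation of its coefficients, and call $x$ {\em integral} if $v(x) \ge 0$. We have
\begin{equation*}
  v(xy) \ge v(x) + v(y), \qquad v(x(Y)) \ge v(x).
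\end{equation*}

\subsection{Construction}

We may assume that $p$ divides $N$. Let $N'$ be the largest divisor of $N$ prime to $p$, and choose a multiple $q$ of $N'$ of the form $q = 1 + bp$. Define linear operators $\psi$ and $\Psi$ on $K_\CC$ by
\begin{equation*}
  \psi(x) = \Theta^{p} \cdot \Delta_x(\Theta^{-p}), \qquad \Psi = T^{-b} \, \psi \, T^{pq}.
\end{equation*}
Let $B$ be the subalgebra spanned by the $\Theta^n$ with $v(pn) \ge v(f)$, and let $\Lambda = B \cap (K \otimes \ZZ_p)$.

\begin{theorem}
  \label{thm:lift}
  The operator $\Psi$ has the following properties.
  \begin{enumalph}
  \item For $X \in \Irr(\cZ)$, the coefficients of $\Psi(X)$ are algebraic integers and $v(\Psi(X) - X^p) > 0$.
  \item $\Psi(\Theta^n) = \Theta^{p^2 n}$ if $v(pn) \ge v(f)$.
  \item $\Psi$ restricts to a ring endomorphism of $\Lambda$, and $\Psi(y) \equiv y^p \pmod{p\Lambda}$ for $y \in \Lambda$.
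  \end{enumalph}
\end{theorem}
\begin{proof}
  (a) We have $\psi(X) = S^{-1} T^p (S \Delta_X S^{-1}) T^{-p} S \one$, and $S \Delta_X S^{-1}$ is multiplication by $X^*$. So the coefficient of $Y$ in $\psi(X)$ is
  \begin{equation*}
    \frac{1}{D^2} \sum_{U, W \in \Irr(\cZ)} (\theta_U/\theta_W)^p \, S_{YU} \, d_W \dim \Hom_\cZ(U \otimes W, X).
  \end{equation*}
  Apply \eqref{eq:NS} to the fusion category $\cZ$, whose center is $\cZ \boxtimes \cZ^{\rm rev}$, and to the object $Y \boxtimes \one$ of that center. We find that the coefficient is $\Trace(E)$ for an operator $E$ on $\Hom_\cZ(Y, X^{\otimes p})$ with $E^p = \theta_Y^{-1}$. The coefficient of $Y$ in $\Psi(X)$ is therefore $\theta_X^{pq} \Trace(E^q)$. Since $N'$ divides $q$, the number $\theta_X^{pq}$ and the eigenvalues of $E^q$ are roots of unity of $p$-power order, and so they reduce to $1$. Hence this coefficient reduces to $\dim \Hom_\cZ(Y, X^{\otimes p})$.

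  (b) The number $u = 1 - pqn$ is a unit modulo $N$, and $u \equiv 1 \pmod f$. Put $k = n/u \in \ZZ/N$. By \eqref{eq:moves} and \eqref{eq:scaling}, $T^{pq} \Theta^n = e(u, -n) = \Theta^{k}$. Since $\Delta_{\Theta^k} = T^k$,
  \begin{equation*}
    \psi(\Theta^k) = \Theta^p \, T^k e(1, p) = e(1 + pk, -p^2 k).
  \end{equation*}
  Applying $T^{-b}$ gives $e(1 + pqk, -p^2 k) = e(1/u, -p^2 n/u) = \Theta^{p^2 n}$.

  (c) By (b), $\Psi$ is an algebra endomorphism of $B$. By \eqref{eq:galois}, $B$ is stable under the Galois action on coefficients, and $\Psi|_B$ commutes with this action. Together with (a), this shows that $\Psi(\Lambda) \subset \Lambda$. For $y \in \Lambda$, (a) gives $v(\Psi(y) - y^p) > 0$. This valuation is an integer or $\infty$, so it is at least $1$.
\end{proof}

\begin{remark}
  (i) Topologically, $\psi$ replaces the core of a solid torus by a $p$-strand cable, and (b) reflects Gordon's formula for surgery on cable knots \cite{Go}. Comparing the trace of a rotation with a dimension, as in (a), is the idea behind the Cauchy theorem of \cite{KSZ}.

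  (ii) Let $f_0$ be the quotient of $f$ by the product of its prime divisors. The operators $\Psi$ for the various primes are commuting Frobenius lifts on $K \cap \CC[\Theta^{f_0}]$. By \cite{Wi}, this ring is therefore a $\lambda$-ring, whose $k$-th Adams operation is induced by $\Theta \mapsto \Theta^{k^2}$.
\end{remark}

\subsection{The part of the twist prime to $p$}

Write $\Theta = \vartheta \eta$, where $\vartheta$ and $\eta$ are the powers of $\Theta$ of $p$-power order and of order prime to $p$, respectively. Note that $\eta \in B$.

\begin{lemma}
  \label{lem:eta}
  Every power of $\eta$ is integral.
\end{lemma}
\begin{proof}
  If $y \in K_\CC$ is integral, then by Theorem~\ref{thm:lift}(a) the coefficients of $y^p$ and the $p$-th powers of the coefficients of $\Psi(y)$ have the same reductions. So $v(y^p) > 0$ implies $v(\Psi(y)) > 0$.

  Choose $\lambda$ with $\min_a v(\lambda \eta^a) = 0$, and suppose that $v(\lambda) > 0$. Then $v((\lambda \eta^a)^p) > 0$, and hence $v(\lambda \eta^{p^2 a}) > 0$, for all $a$. This is absurd, since $\eta^{p^2 a}$ runs through all powers of $\eta$.
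\end{proof}

\section{Divisibility of indicators}
\label{sec:indicators}

We keep the notation of Section~\ref{sec:lifts} and fix a power $\xi$ of $\vartheta$ which lies in $B$. We want to show that $\Psi(\xi) = \xi^{p^2}$ has smaller denominators than $\xi$. Theorem~\ref{thm:lift}(c) applies only to elements with coefficients in $\ZZ_p$, so we first decompose $\xi$.

\subsection{Kloosterman sums}

Let $\mu_{p^\infty}$ be the group of roots of unity of $p$-power order, and let $\sigma_u$ ($u \in \ZZ_p^\times$) now denote the automorphisms of $\QQ_p(\mu_{p^\infty})$. By \eqref{eq:galois}, the coefficients of $\xi$ lie in this field and $\sigma_u(\xi) = \xi^{1/u}$. The fixed field of $\Gamma = 1 + p\ZZ_p$ is $F = \QQ_p(\mu_p)$. All Haar measures below have total mass one. For $\zeta \in \mu_{p^\infty}$, put
\begin{equation*}
  J(\zeta, \xi) = \int_\Gamma \sigma_u(\zeta \xi) \, du = \int_\Gamma \zeta^u \xi^{1/u} \, du \in B.
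\end{equation*}
This element has coefficients in $F$. Averaging over $\Gamma$ fixes $\mu_p$ and kills every other element of $\mu_{p^\infty}$. Hence
\begin{equation}
  \label{eq:decomposition}
  v(J(\zeta, \xi)) \ge v(\xi), \qquad \xi = \sum_\zeta \zeta^{-1} J(\zeta, \xi).
\end{equation}
Here $\zeta$ runs through a set of representatives of $\mu_{p^\infty}/\mu_p$ containing $1$, and almost all terms vanish.

\begin{lemma}
  \label{lem:kloosterman}
  Let $Y \in \Irr(\cZ)$, and let $\zeta$ have order $p^l$ with $l \ge 2$.
  \begin{enumalph}
  \item The value of $J(1, \xi)$ at $Y$ is $\xi(Y)$ if $\xi(Y)^p = 1$, and is zero otherwise.
  \item The value of $J(\zeta, \xi)$ at $Y$ is zero unless $\xi(Y) \in \zeta^\Gamma$.
  \item If $p$ is odd and $\xi(Y) = \zeta^{w^2}$ with $w \in \Gamma$, then this value is $\gamma(\zeta) \zeta^{2w}$, where $\gamma(\zeta) = \int_{p\ZZ_p} \zeta^{z^2} dz \in F$. Moreover $v(\gamma(\zeta)) = 1 - l/2$, and $\gamma(\zeta^a) = \pm\gamma(\zeta)$ for $a \in \ZZ_p^\times$.
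  \end{enumalph}
\end{lemma}
\begin{proof}
  Part (a) is clear. For (b), write $\zeta = \omega^i$ and $\xi(Y) = \omega^j$, where $\omega$ generates the group generated by these two roots. Its order is $p^k$ with $k \ge 2$. The substitution $u \mapsto u(1 + p^{k-1})$ multiplies the integrand $\omega^{iu + j/u}$ by $\omega^{p^{k-1}(i - j)}$. So the integral vanishes unless $i \equiv j \pmod p$. In that case $i$ and $j$ are units and $j/i \in \Gamma$.

  For (c), substitute $u = w t^2$ with $t \in \Gamma$. The integrand becomes $\zeta^{2w + wz^2}$ with $z = t - t^{-1}$, and $t \mapsto z$ is a measure-preserving bijection $\Gamma \to p\ZZ_p$. As $w$ is a square, the formula follows. The other assertions hold because $p^{l-2}\gamma(\zeta)$ is a quadratic Gauss sum modulo $p^{l-2}$.
\end{proof}

\subsection{Odd primes}

Let $p$ be odd. Choose $\varpi \in F$ with $\varpi^{p-1} = -p$. The ring of integers of $F$ is $\ZZ_p[\varpi]$, and $\sigma_a(\varpi) = a \varpi$ for $a \in \mu_{p-1} \subset \ZZ_p^\times$.

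\begin{proposition}
  \label{prop:odd}
  Let $\lambda$ be a power of $\varpi$ with $v(\lambda) \ge 1$. If $\lambda \xi$ is integral, then $v(\lambda \xi^{p^2}) \ge 1$.
\end{proposition}
\begin{proof}
  By \eqref{eq:decomposition} it suffices to show that $v(\Psi(\lambda J(\zeta, \xi))) \ge 1$ when $\zeta = 1$ or $\zeta^p \ne 1$. Write $\lambda J(\zeta, \xi) = \sum_{i=0}^{p-2} \varpi^i y_i$ with $y_i \in K \otimes \ZZ_p$. Fix $i$, and put $y = y_i$ and $\kappa = \varpi^{-i}\lambda/(p-1)$. Then
  \begin{equation}
    \label{eq:component}
    y = \sum_{a \in \mu_{p-1}} \sigma_a\bigl(\kappa J(\zeta, \xi)\bigr)
      = \kappa \sum_{a \in \mu_{p-1}} a^r J(\zeta^a, \xi^{1/a})
  \end{equation}
  for some integer $r$, and $v(\kappa) \ge v(\lambda) - \frac{p-2}{p-1} > 0$. In particular $y \in \Lambda$. By Theorem~\ref{thm:lift}(c), it is enough to prove that $v(y^p) > 0$.

  {\bf Case 1}. Suppose that $\zeta = 1$. Then $y(Y) = \kappa \sum_a a^r \xi(Y)^{1/a}$ if $\xi(Y)^p = 1$, and $y(Y) = 0$ otherwise. If $p - 1$ divides $r$, then $y$ takes at most three values. If not, $y$ vanishes where $\xi(Y) = 1$. In both cases $y$ takes at most $p$ values, all of positive valuation. So $y$ is a root of a monic polynomial of degree $p$ whose other coefficients have positive valuation, and hence $v(y^p) > 0$.

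  {\bf Case 2}. Suppose that $\zeta$ has order $p^l$ with $l \ge 2$. Put
  \begin{equation*}
    \gamma = \gamma(\zeta), \qquad g = \gamma^{-1} J(\zeta, \xi), \qquad \alpha = v(\lambda\gamma).
  \end{equation*}
  By Lemma~\ref{lem:kloosterman}, $g$ vanishes outside $C = \{ Y \mid \xi(Y) \in \zeta^\Gamma \}$, and its values on $C$ are roots of unity. For $k \in \ZZ$, let $g^k$ denote the $k$-th power on $C$, extended by zero. If $p \nmid k$, the lemma gives $J(\zeta^k, \xi^k) = \gamma(\zeta^k) g^k$. Since $\xi^k$ is a Galois conjugate of $\xi$, \eqref{eq:decomposition} yields
  \begin{equation}
    \label{eq:powers}
    v(g^k) \ge -\alpha \quad (p \nmid k).
  \end{equation}

  We may assume that $\Psi(J(\zeta, \xi)) = J(\zeta, \xi^{p^2})$ is non-zero, since otherwise there is nothing to prove. We claim that then $\alpha > 1$. By Lemma~\ref{lem:kloosterman}(b), some value $\zeta_1 = \xi(Y)$ has order $p^{l+2}$. Let $g_1$ be attached to $\zeta_1$ as $g$ is to $\zeta$. Applying \eqref{eq:powers} to $\zeta_1$ gives $v(g_1) \ge 1 - \alpha$. If $\alpha \le 1$, then $g_1$ has coefficients in $\ZZ_p[\varpi]$, so $g_1 - \sigma_{-1}(g_1) = g_1 - g_1^{-1}$ has valuation at least $\frac{1}{p-1}$. But its value at $Y$ is $\zeta_1^2 - \zeta_1^{-2}$, whose valuation is smaller. This proves the claim.

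  The term of \eqref{eq:component} indexed by $a$ is supported where $\xi(Y) \in \zeta^{a^2\Gamma}$. Hence $h := y g^0 = \kappa\gamma(g \pm g^{-1})$, and $y$ is a sum of Galois conjugates of $h$ with disjoint supports. It remains to show that $v(h^p) > 0$. Now
  \begin{equation*}
    h^p = (\kappa\gamma)^{p-1} \, y \, (g \pm g^{-1})^{p-1}
  \end{equation*}
  is $(\kappa\gamma)^{p-1}$ times an integer combination of the $y g^k$ with $|k| < p$. Each of these has valuation at least $-\alpha$, by \eqref{eq:powers} and, for $k = 0$, by the formula for $h$. Therefore
  \begin{equation*}
    v(h^p) \ge (p-1)\Bigl(\alpha - \frac{p-2}{p-1}\Bigr) - \alpha = (p-2)(\alpha - 1) > 0. \qedhere
  \end{equation*}
\end{proof}

\subsection{The prime two}

For $p = 2$ we use a different argument, which loses one step.

\begin{proposition}
  \label{prop:two}
  Let $p = 2$, and let $0 \le k \le d$ be integers. If $2^d \xi$ is integral, then $v(2^d \xi^{4^{k+1}}) \ge k$.
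\end{proposition}
\begin{proof}
  Here $F = \QQ_2$. Let $\zeta = 1$ or $\zeta^2 \ne 1$, and put $y_0 = 2^d J(\zeta, \xi) \in \Lambda$ and $y_t = \Psi^t(y_0)$. By \eqref{eq:decomposition} it suffices to show that $y_{k+1} \in 2^k \Lambda$.

  By Lemma~\ref{lem:kloosterman}(a) and (b), $y_0 y_t = c y_0$ for all $t \ge 1$, where $c = 2^d$ if $\zeta = 1$ and $c = 0$ otherwise. Consider the ideals
  \begin{equation*}
    I_k = \{ x \in \Lambda \mid x y_t = c x \text{ for all } t > k \}.
  \end{equation*}
  They increase with $k$, the quotients $\Lambda/I_k$ are torsion-free, $\Psi(I_k) \subset I_{k+1}$, and $y_k \in I_k$. We show by induction on $k \le d$ that
  \begin{equation*}
    z_k := 2^{-k} y_{k+1} \in I_k + 2\Lambda.
  \end{equation*}
  For $k = 0$ this holds because $y_1 \equiv y_0^2 \pmod{2\Lambda}$.

  Let $k < d$ and $z_k = x + 2x'$ with $x \in I_k$ and $x' \in \Lambda$. Then $x' \in I_{k+1}$. Modulo $2\Lambda$ we have
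  \begin{equation*}
    \Psi(z_k) \equiv z_k^2 \equiv z_k x = 2^{-k} c x \equiv 0.
  \end{equation*}
  So $z_{k+1} = \frac12\Psi(x) + \Psi(x')$ lies in $\Lambda$. Thus $\frac12\Psi(x)$ lies in $\Lambda$, and hence in $I_{k+1}$. Finally $\Psi(x') \equiv x'^2 \in I_{k+1}$, which completes the induction.
\end{proof}

\subsection{The Frobenius theorem}

\begin{definition}
  \label{def:correction}
  For $n \ge 1$, let $c_n$ be the product of the numbers $p^{v_p(f) + 1}$ over the primes $p$ such that $p \mid n$ and $p^2 \mid f$, multiplied by $4$ if $n$ is even.
\end{definition}

Thus $c_n = 1$ if $n$ is odd and no prime divisor of $n$ is wildly ramified in the field generated by the dimensions. In general $c_n$ divides $4f^2$.

\begin{proposition}
  \label{prop:local}
  If $p \mid n$ and $v(m) \ge v(c_n n^2)$, then $v(D\Theta^m) \ge \min(v(n), v(D))$.
\end{proposition}
\begin{proof}
  Suppose first that $p^2 \nmid f$. Then $v(D) \in \frac{1}{p-1}\ZZ$, and we put $d = v(D)$ and $k = v(n)$. If $p^2 \mid f$, we put $d = \lceil v(D) \rceil$ and $k = v(n) + 1$. In both cases $k - d \ge v(n) - v(D)$.

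  Let $k' = k$ if $p$ is odd and $k' = k + 1$ if $p = 2$. By the definition of $c_n$, the number $m_0 = m/p^{2k'}$ is an integer and $v(p m_0) \ge v(f)$. So $\xi = \vartheta^{m_0}$ lies in $B$, and $v(\xi) \ge -d$ by Lemma~\ref{lem:base}. For odd $p$, Proposition~\ref{prop:odd} with $v(\lambda) = \max(d, 1)$ gives $v(\xi^{p^2}) \ge \min(1 - d, 0)$, and we apply this $k$ times. For $p = 2$ we apply Proposition~\ref{prop:two}, with $d$ replaced by $\max(d, k)$. In both cases $v(\vartheta^m) \ge \min(k - d, 0)$. By Lemma~\ref{lem:eta}, $\Theta^m$ satisfies the same bound.
\end{proof}

An algebraic integer lies in the ideal $(n, D)$ if and only if its valuation is at least $\min(v(n), v(D))$ for every $p$ and every $v$ as above. Hence Proposition~\ref{prop:local} and Lemma~\ref{lem:base} give the following.

\begin{theorem}
  \label{thm:indicators}
  If $c_n n^2$ divides $m$, then every coefficient of $D\Theta^m$ lies in $(n, D)$. In particular, $\nu_m(\cC) \in (n, \dim(\cC))$.
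\end{theorem}

\section{Eigenvalues of mapping classes}
\label{sec:integrality}

Let $\RT$ be the Reshetikhin-Turaev theory of $\cZ$, normalized by $\RT(S^3) = 1/D$. It has no anomaly and coincides with the Turaev-Viro theory of $\cC$ \cite{TV}. The aim of this section is the following auxiliary result.

\begin{proposition}
  \label{prop:mcg}
  Let $\Sigma$ be a closed connected surface with framed points labelled by objects of $\cZ$. The eigenvalues of every mapping class on $\RT(\Sigma)$ are algebraic integers.
\end{proposition}

We use the $p$-adic counterpart of non-abelian Hodge theory. The complex version was applied to these representations by Godfard \cite{God}.

\subsection{Symmetric differentials}

Let $L$ be a finite extension of $\QQ_p$. The following theorem rests on the harmonic maps of Gromov and Schoen \cite{GS}. See \cite{Ka} and \cite{Ey}, and \cite{BBT} for the formulation with local systems.

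\begin{theorem}
  \label{thm:harmonic}
  To each $L$-local system $\cV$ on a smooth complex projective variety $X$ one can attach sections $\omega_r(\cV) \in H^0(X, \mathrm{Sym}^r \Omega^1_X)$, $r \ge 1$, depending only on its isomorphism class. They commute with pull-back and are additive in direct sums. They all vanish if and only if the monodromy group of $\cV$ is bounded.
\end{theorem}

The $\omega_r(\cV)$ are the power sums of the multivalued one-form of a pluriharmonic norm on the semisimplification of $\cV$.

Now let $U$ be smooth and quasi-projective. Suppose that $\cV$ has monodromy of finite order along every punctured disc mapped meromorphically to $U$. By Selberg's lemma, $\cV$ has torsion-free monodromy group on some finite Galois \'etale cover $U'$. It therefore extends to every smooth projective compactification of $U'$. Any two such choices are dominated by a third. So the forms $\omega_r$ descend to $U$, are independent of the choices, and keep the properties in Theorem~\ref{thm:harmonic}.

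\subsection{Braids}

Let $\cE$ be a semisimple braided category with finitely many simple objects, simple unit, and a twist of finite order. We assume that $\cE$ is weakly rigid: there is an involution $*$ of $\Irr(\cE)$ with $\dim\Hom(\one, X \otimes Y) = \delta_{X^*, Y}$. Then the complexified Grothendieck ring of $\cE$ is commutative and semisimple.

\begin{lemma}
  \label{lem:braids}
  Pure braids act on the spaces $\Hom(\one, X \otimes X_1 \otimes \cdots \otimes X_n \otimes Y)$, by braiding all factors but the last, with algebraic integer eigenvalues.
\end{lemma}
\begin{proof}
  The category is defined over a finitely generated field, which we may assume to contain a given eigenvalue. If this eigenvalue is not an algebraic integer, it has negative valuation under some embedding of the field into some $L$. So it suffices to show that the representations are bounded over $L$.

  {\bf Step 1}. The representation is a local system $\cV$ on the space $\Conf_{n+1}(\CC)$ of tuples $(z, z_1, \dots, z_n)$ of distinct points, with $Y$ placed at infinity. The monodromy along a meromorphic punctured disc is a product of powers of commuting full twists, so it has finite order. Fix $r \ge 1$, and let $P$ be the coefficient of $dz^r$ in $\omega_r(\cV)$. It is a regular function on $\Conf_{n+1}(\CC)$.

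  Consider one of the divisors $z_i = z_j$ or $z_i = \infty$ of $(\mathbb{P}^1)^{n+1}$. Compactify the cover $U'$ by resolving the normalization of $(\mathbb{P}^1)^{n+1}$ in $U'$. Over a general point of the divisor, this compactification is obtained by extracting a root of $z_i - z_j$ or of $1/z_i$, so the vector field $\partial/\partial z$ lifts holomorphically. Hence $P$ has no pole along the divisor.

  On a general $z$-line inside the divisor, the extended local system is pulled back from the one in which the two colliding labels are replaced by their tensor product. By compatibility with pull-back, the restriction of $P$ to the divisor is the function $P$ of these fused labels.

  Affine transformations of $\CC$ preserve the isomorphism class of $\cV$, and hence $\omega_r(\cV)$. So $P$ is a homogeneous function of degree $r$ of the variables $w_i = 1/(z_i - z)$. It has no poles, so it is a polynomial in them. We have obtained the following rules:
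  \begin{enumalph}
  \item Setting $w_i = w_j$ replaces $X_i$ and $X_j$ by $X_i \otimes X_j$.
  \item Setting $w_i = 0$ deletes $X_i$ and replaces $Y$ by $X_i \otimes Y$.
  \end{enumalph}
  Moreover, $P$ is symmetric in the pairs $(X_i, w_i)$ and additive in each label. We extend it multilinearly to labels in the complexified Grothendieck ring.

  {\bf Step 2}. We claim that $P$ does not depend on $w_1$. By semisimplicity we may assume that $X_1 = \varepsilon$ and $Y = \varepsilon'$ are primitive idempotents. We suppress $w_2, \dots, w_n$ from the notation. Let $Q(t_0, \dots, t_r)$ be the polynomial obtained by using $r + 1$ points labelled by $\varepsilon$ in place of the first point. It has degree at most $r$, and $Q(w, \dots, w) = P(w)$ by (a).

  If $\varepsilon \ne \varepsilon'$, then $t_0 \cdots t_r$ divides $Q$ by (b). So $Q = 0$ and $P = 0$. If $\varepsilon = \varepsilon'$, then $Q$ takes the value $P(0)$ at the origin and the value $P(w)$ at every other vertex of the cube $\{0, w\}^{r+1}$. The alternating sum of $Q$ over these vertices is zero because $\deg Q \le r$. Hence $P(w) = P(0)$.

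  {\bf Step 3}. By symmetry $P$ is constant, and by homogeneity it is zero. This holds for all $r$, so $\cV$ has bounded monodromy on each $z$-line. Thus the normal subgroup of pure braids which move only the first strand has bounded image, and the same is true for every other strand. The pure braid group is the product of these finitely many normal subgroups, so it has bounded image.
\end{proof}

\subsection{Higher genus}

We use a construction of Barmeier and Schweigert \cite{BS}. For each $h$, it gives a weakly rigid semisimple $S_h$-crossed braided category $\cZ^\times$. The simple objects of degree $\pi \in S_h$ are the labellings of the cycles of $\pi$ by $\Irr(\cZ)$. The space $\Hom(\one, X_1 \otimes \cdots \otimes X_n)$ is the value of $\RT$ on the corresponding labelled $h$-sheeted cover of the sphere, and braids and twists act through their lifts to the cover.

\begin{proof}[Proof of Proposition~\ref{prop:mcg}]
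  The equivariantization $\cE$ of $\cZ^\times$ satisfies the hypotheses of Lemma~\ref{lem:braids}. Its twist has finite order, since a power of a boundary twist lifts to a product of boundary twists. The space $\Hom(\one, X_1 \otimes \cdots \otimes X_n)$ is a summand of
  \begin{equation*}
    \Hom_\cE(\one, \Ind X_1 \otimes \cdots \otimes \Ind X_n \otimes \Ind \one),
  \end{equation*}
  stable under a subgroup of finite index of the pure braid group. This subgroup therefore acts on it with algebraic integer eigenvalues.

  Let $\Sigma$ have genus $g$ and $l$ marked points. We may assume that the labels are simple and, adding points labelled by $\one$, that $l \ge 3$. For large $h$, every curve of genus $g$ is a simply branched $h$-sheeted cover of $\mathbb{P}^1$ \cite{Fu}. Consider such covers, unbranched at infinity, with ordered branch points and with $l$ marked points over distinct non-branch points of $\CC$. They form a finite \'etale cover of some $\Conf_n(\CC)$, a component of which dominates the moduli stack $\mathcal{M}_{g,l}$.

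  A dominant morphism of connected smooth stacks has image of finite index on fundamental groups. So some power of the given mapping class is the lift of a braid in the above subgroup, up to framings. Here the marked points carry their labels and all other points are labelled by $\one$. A change of framings multiplies the operator by a root of unity, so the proposition follows.
\end{proof}

\section{Invariants of 3-manifolds}
\label{sec:manifolds}

Manifolds called $M$ are closed, connected and oriented, and $\tau_\cC(M) = D \cdot \RT(M)$. The use of cyclic covers in the next lemma goes back to Gilmer \cite{G04}.

\begin{lemma}
  \label{lem:links}
  Let $\ell \subset M$ be a framed link labelled by objects of $\cZ$.
  \begin{enumalph}
  \item $D \cdot \RT(M, \ell)$ is an algebraic integer.
  \item If $H_1(M)$ is infinite, then $\RT(M, \ell)$ is an algebraic integer.
  \end{enumalph}
\end{lemma}
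\begin{proof}
  (a) Choose an open book on $M$ with connected binding \cite{My}, and make $\ell$ transverse to the pages \cite{Pa}. Then $(M, \ell)$ is obtained from the mapping torus of a surface with marked points by integral surgery along the orbit of one fixed marked point. Hence $\RT(M, \ell) = D^{-1} \sum_W d_W \Trace(\phi_W)$, where $\phi_W$ is the action of a mapping class when that point is labelled by $W \in \Irr(\cZ)$. Now apply Proposition~\ref{prop:mcg}.

  (b) Cut $M$ along a connected non-separating oriented surface transverse to $\ell$, and let $A$ be the operator of the resulting cobordism. Then $\Trace(A^k)$ is the invariant of a connected $k$-fold cover of $(M, \ell)$. By (a), $D \Trace(A^k)$ is an algebraic integer for all $k \ge 1$. So for each valuation $v$, the series $\sum_k \Trace(A^k) t^k$ converges when $v(t) > 0$. Its poles are the inverses of the non-zero eigenvalues of $A$. These eigenvalues are therefore algebraic integers, and so is $\Trace(A) = \RT(M, \ell)$.
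\end{proof}

We can now prove the main result. Recall the number $c_n$ from Definition~\ref{def:correction}.

\begin{theorem}
  \label{thm:main}
  Let $\cC$ be a spherical fusion category and let $n \ge 1$. Put $m = c_n n^2$ if $n$ is odd and $m = 2 c_n n^2$ if $n$ is even. If $H_1(M)$ maps onto $\ZZ/m$, then
  \begin{equation*}
    \tau_\cC(M) \in (n, \dim(\cC)).
  \end{equation*}
\end{theorem}
\begin{proof}
  If $H_1(M)$ is infinite, then $D$ divides $\tau_\cC(M)$ by Lemma~\ref{lem:links}(b). So assume that $H_1(M)$ is finite. By Lemma~\ref{lem:links}(a), it suffices to show that $v(\tau_\cC(M)) \ge \min(v(n), v(D))$ for each valuation $v$ above a prime $p$ dividing $n$.

  The linking form $\beta$ on $H_1(M)$ is non-degenerate. So there are elements $x$ and $y$ of $p$-power order such that $\beta(x, y) \in \QQ/\ZZ$ has order at least $p^{v(m)}$. We have
  \begin{equation*}
    2\beta(x, y) = \beta(x + y, x + y) - \beta(x, x) - \beta(y, y).
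  \end{equation*}
  Hence one of the three self-linking numbers has order $p^j$ with $j \ge v(c_n n^2)$.

  Represent the corresponding class by a knot, with exterior $M'$, meridian $\mu$ and some longitude $\lambda$. In $H_1(M'; \QQ)$ we have $\lambda = (r/p^j) \mu$ with $p \nmid r$, since this ratio represents the self-linking number. So the primitive class $p^j \lambda - r \mu$ is rationally null-homologous in $M'$, and its intersection number with $\mu$ is $\pm p^j$. Let $M_0$ be the Dehn filling of $M'$ along this class. Then $H_1(M_0)$ is infinite.

  Identify the state space of $\partial M'$ with $K_\CC$ by means of the solid torus filled into $M_0$. Then $M'$ defines a linear form $\Phi$ on $K_\CC$, and $\Phi(Y)$ is the invariant of $M_0$ with the core labelled by $Y$. By Lemma~\ref{lem:links}(b), $v(\Phi(x)) \ge v(x)$ for all $x \in K_\CC$. The manifold $M$ is the filling along $\mu$, so
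  \begin{equation*}
    \RT(M) = \Phi(e(a, c)), \qquad c = \pm p^j, \quad p \nmid a.
  \end{equation*}
  A change of the framing of the core adds a multiple of $c$ to $a$, so we may assume that $a$ is prime to $N$. Let $a'$ be an integer inverse to $a$ modulo $N$. By \eqref{eq:moves},
  \begin{equation*}
    e(a, c) = \Theta^{-a'c} \, e(a, 0) = \Theta^{-a'c} \cdot G_a \one,
  \end{equation*}
  and $G_a \one$ is a simple object up to sign. Therefore $v(\tau_\cC(M)) \ge v(D \Theta^{-a'c})$. Since $v(a'c) \ge v(c_n n^2)$, Proposition~\ref{prop:local} finishes the proof.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Tambara-Yamagami categories and their relatives}

The conductor of a field generated by square roots of rational numbers has square-free odd part. If the dimensions lie in such a field, then $c_n = 1$ for all odd $n$, and Theorem~\ref{thm:main} becomes \eqref{eq:intro}. This applies to all weakly integral categories, and in particular to Tambara-Yamagami categories. It also applies to spherical near-group and Haagerup-Izumi categories.

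\subsection{Sharpness}

Let $m$ be odd, and let $\cC$ be the category of $\ZZ/m$-graded vector spaces with associator given by a generator of $H^3(\ZZ/m, \CC^\times)$. The formula for indicators of invertible objects \cite[Section~2]{S10} gives
\begin{equation*}
  \nu_m(\cC) = \sum_{a \in \ZZ/m} \zeta^{a^2}
\end{equation*}
for a primitive $m$-th root of unity $\zeta$. So $\nu_m(\cC)^2 = \pm m$. For $m = n^2$ we get $\nu_m(\cC) = \pm n$, while $\dim(\cC) = n^2$. Thus the conclusion of \eqref{eq:intro} cannot be improved. For $m = p^{2k-1}$ we get $\nu_m(\cC) \notin (p^k, \dim(\cC))$. Thus its hypothesis cannot be weakened.

\subsection{Hopf algebras}

\begin{corollary}
  \label{cor:hopf}
  Let $H$ be a semisimple Hopf or quasi-Hopf algebra with Drinfeld double $D(H)$. Suppose that $H_1(M)$ maps onto $\ZZ/n^2$ with $n$ odd, or onto $\ZZ/8n^2$ with $n$ even.
  \begin{enumalph}
  \item $\gcd(n, \dim H)$ divides $\tau_{\Rep(H)}(M)$.
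  \item $\gcd(n^2, \dim D(H))$ divides $\tau_{\Rep(D(H))}(M)$.
  \end{enumalph}
\end{corollary}
\begin{proof}
  Part (a) is Theorem~\ref{thm:main} with $f = 1$. The center of $\cZ$ is $\cZ \boxtimes \cZ^{\rm rev}$, so $\tau_\cZ(M) = \tau_\cC(M) \, \tau_\cC(-M)$. Hence (b) follows from (a).
\end{proof}

For Drinfeld doubles and odd square moduli, (b) is the full divisibility known for finite groups, on every closed 3-manifold.

\begin{remark}
  Two questions are left open. First, we do not know whether the correction factors in Theorem~\ref{thm:main} are needed. Second, our argument never uses a fiber functor. By the example above, any proof of Shimizu's conjecture has to use one.
\end{remark}

\end{document}
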